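\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\hh}{\hat h}
\newcommand{\hc}{h_{\mathrm{crit}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Jones's conjecture up to finitely many orbits]{Jones's conjecture on arboreal Galois representations holds up to finitely many orbits}
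\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $f$ is a rational function over a number field $K$ and $t\in\PP^1(K)$. For quadratic $f$, Jones conjectured that the image of $\Gal_K$ in the automorphism group of the preimage tree of $t$ is open, apart from four explicit obstructions. Using the recently announced proof of Vojta's height inequality, we show that over fields of bounded degree the counterexamples, if any, involve finitely many maps up to conjugacy and finitely many forward orbits of base points. We prove the same in every degree for a large class of maps, with a uniform bound on the index. The main step is a corresponding result on the eventual stability conjecture of Jones and Levy.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $f\in K(x)$ have degree $d\geqslant2$. We write $f^n$ for its iterates. A point $t\in\PP^1(K)$ is \defi{postcritical} if $t=f^n(c)$ for a critical point $c$ and some $n\geqslant1$. For any other $t$ the sets $f^{-n}(t)$ are the levels of a regular rooted tree $\T_\infty(d)$, and the Galois action on them is the \defi{arboreal representation} $\phi_{f,t}\colon\Gal_K\to\Aut\T_\infty(d)$. The central problem about these representations is to prove an analogue of Serre's open image theorem.

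Odoni \cite{Odo} showed that the generic polynomial has a surjective representation. Dittmann and Kadets \cite{DK} constructed Hilbertian fields over which no polynomial has an open image, so Hilbert's irreducibility theorem cannot settle the problem. Over number fields the expected answer in degree two is the following.

\begin{conjecture}[{\cite[Conjecture 3.11]{Jon}}]\label{Jones}
Suppose $d=2$ and $t$ is not postcritical. The image of $\phi_{f,t}$ has finite index, unless $f$ is postcritically finite, or some iterate of $f$ identifies the two critical points, or $t$ is periodic, or $t$ is fixed by a nontrivial M\"obius transformation commuting with $f$.
\end{conjecture}

Unconditional results have been confined to special families, as in \cite{Sto}. There are general finite index theorems for quadratic and cubic polynomials \cite{BT,JKL}, which assume cases of Vojta's conjecture and also that $(f,t)$ is \defi{eventually stable}. This means that the number of irreducible factors of the equation $f^n(x)=t$ over $K$ is bounded in $n$. Hindes \cite{Hin} deduced from Vojta's conjecture uniform results for one-parameter families of quadratic polynomials.

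A proof of Vojta's conjecture has now been given in \cite{OAI}. This leaves eventual stability, which Jones and Levy \cite{JL} conjectured for all nonperiodic $t$. Tucker and Zhu \cite{TZ} showed that it fails for some power maps. It is not a direct consequence of Vojta's inequality, because a factor of degree $o(d^n)$ disappears in the error term. The goal of this paper is to remove this hypothesis.

We say that a statement holds \defi{up to finitely many orbits} if there is a finite list of pairs $(f_i,t_i)$ such that every pair $(f,t)$ for which it fails is conjugate over $\Qbar$ to some $(f_i,f_i^n(t_i))$, $n\geqslant0$. In particular, outside finitely many conjugacy classes of maps, it holds for every $t$.

\begin{theorem}\label{quadratic}
For every $r$, Conjecture \ref{Jones} holds up to finitely many orbits for pairs defined over number fields of degree at most $r$.
\end{theorem}

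The general result requires a definition. A point is \defi{wandering} if its forward orbit is infinite.

\begin{definition}\label{admissible}
The map $f$ is \defi{full} if the Galois group of $f^n(x)=u$ over $\Qbar(u)$ is $\Aut\T_n(d)$ for all $n$. It is \defi{admissible} if:
\begin{enumerate}
\item its monodromy group is $S_d$ and it has a wandering critical point;
\item each wandering critical point $c$ is simple, and $f^n(c)\ne f^n(c')$ for all $n$ and all critical points $c'\ne c$;
\item either just one critical point is wandering, or all are, with the possible exception of one totally ramified fixed point.
\end{enumerate}
\end{definition}

Admissible maps are full (Section \ref{S:open}). A quadratic map, or a cubic polynomial with distinct finite critical points, is admissible unless it is postcritically finite or an iterate identifies two critical points. Let $\hh$ be the canonical height of $f$, and let $\hc(f)=\sum_c\hh(c)$, with critical points counted with multiplicity.

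\begin{theorem}\label{open}
Fix $d$ and $r$. Consider pairs $(f,t)$ over number fields of degree at most $r$, where $f$ is admissible of degree $d$, and $t$ is not periodic, not postcritical, and not fixed by a nontrivial M\"obius transformation commuting with an iterate of $f$. Up to finitely many orbits, the image of $\phi_{f,t}$ has finite index, and the index is bounded in terms of $d$, $r$ and an upper bound for $\hh(t)/\hc(f)$.
\end{theorem}

For example, a single bound for the index of $(x^2+c,0)$ is valid for all but finitely many $c$ of degree at most $r$. Most of the paper is devoted to the following theorem.

\begin{theorem}\label{stable}
Fix $d$ and $r$. Consider pairs $(f,t)$ over number fields of degree at most $r$, where $f$ is full of degree $d$ and $t$ is not periodic. Up to finitely many orbits, they are eventually stable.
\end{theorem}

We also find that over $\Q$ almost every specialization behaves like Odoni's generic polynomial.

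\begin{corollary}\label{density}
Order the polynomials $f\in\Z[x]$ of degree $d\geqslant 2$ by the maximum absolute value of their coefficients. Then $\phi_{f,0}$ is surjective for a set of density one.
\end{corollary}

\begin{remark}
The only unpublished input is \cite[Theorem A]{OAI}, stated below as Theorem \ref{Vojta}. A reader who prefers not to rely on it should regard our results as conditional on \cite[Conjecture 2.3]{Voj98}. We do not show that the finite exceptional lists are empty, and the proof does not compute them.
\end{remark}

To prove Theorem \ref{stable} we follow a backward orbit along which the degree of the field fails to grow by the factor $d$ infinitely often. An auxiliary polynomial shows that these failures suppress ramification, so much so that the root discriminants along the orbit are bounded. When the height of $f$ tends to infinity, Vojta's inequality lets us differentiate with respect to the parameters, and the derivatives along the orbit then have bounded height. A second auxiliary polynomial turns this into an invariant differential equation, which cannot exist.

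Differentiating algebraic points is modelled on the function field argument of \cite{Voj91}. Vojta's conjecture was applied to families of curves in \cite{Ih} and to greatest common divisors in \cite{Sil05,Hua}. The passage from primitive prime divisors to finite index follows \cite{GNT,BT,JKL}.

\section{A criterion for irreducibility}

This section does not use Vojta's inequality. We write $\int$ for the normalized sum over the places $v$ of $\Qbar$, so that $\int\log|x|_v=0$ for $x\neq0$ and $h(x)=\int\log^+|x|_v$. For a number field $L$ let $\delta(L)=\log|\operatorname{disc}L|/[L:\Q]$. The \defi{weight} of a prime $\mathfrak p$ of $L$ is $\log N\mathfrak p/[L:\Q]$, and $N_L(x)$ is the total weight of the primes at which $x\in L^\times$ has positive order. The primes at which two distinct points $x,y\in\PP^1(L)$ are congruent have total weight at most $h(x)+h(y)+\log2$.

Every map has a noncritical fixed point and at least two critical points. After a field extension of bounded degree we can therefore \defi{normalize} $f$ by conjugation, so that $\infty$ is a noncritical fixed point and $0,1$ are critical. Write $f=P/Q$ with $P$ monic of degree $d$ and $\deg Q=d-1$. Let $K_f$ be the field generated by the coefficients and the critical points, and let $H=1+h(f)$.

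From now on $f$ is normalized and full, and $[K_f:\Q]\leqslant r$. In this section the constants $C$ depend only on $d$ and $r$. The map $f$ is not postcritically finite, since the sign characters of the levels show that $\Aut\T_\infty(d)$ is not topologically finitely generated. We have
\begin{equation}\label{heights}
|\hh-h|\leqslant CH,\qquad \delta(K_f)\leqslant CH,\qquad H/C\leqslant\hc(f)\leqslant CH.
\end{equation}
Only the lower bound needs comment. The variety of normalized maps is quasi-finite over the moduli space $M_d$, so $H\leqslant Ch_{M_d}(f)+C$ by \cite{Sil11} and Noetherian induction. Ingram \cite{Ing} proved that $h_{M_d}\leqslant C\hc+C$ away from Latt\`es maps. The additive constant is removed by Northcott's theorem.

A finite place is \defi{good} if $P,Q$ are integral there and both their resultant and the leading coefficient of $Q$ are units. The other primes have total weight at most $CH$. Let $F$ be the homogeneous lift $(P,Q)$ of $f$. There is a function $b_v\geqslant0$, zero at good places and at least $\log2$ at infinite places, with $\int b_v\leqslant CH$ and
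\[
\bigl|\log\|F(X)\|_v-d\log\|X\|_v\bigr|\leqslant b_v,\qquad
\frac{\|F(X')-F(X)\|_v}{\|F(X)\|_v}\leqslant e^{b_v}\frac{\|X'-X\|_v}{\|X\|_v}
\]
whenever $\|X'-X\|_v\leqslant\|X\|_v$. Hence for $i\leqslant n$
\begin{equation}\label{distortion}
|x-x'|_v\leqslant e^{-(n+1)b_v}\ \Longrightarrow\ \|F^i(x',1)\|_v=\|F^i(x,1)\|_v,
\end{equation}
where at infinite places the equality holds up to a factor of $2$.

We use a basis adapted to $f$, in the spirit of \cite{Bak}. Let $\calB_n$ consist of the $d^n$ products $\prod_{i<n}M_i(F^i(x,1))$, where each $M_i$ is a monomial of degree $d-1$ in two variables. Since $f_*\mathcal O(d-1)\cong\mathcal O^d$, this is a basis of the polynomials of degree less than $d^n$. The vector $\calB_n(x)$ of values has norm $\prod_{i<n}\|F^i(x,1)\|_v^{d-1}$, so
\begin{equation}\label{basis}
h(\calB_n(x))\leqslant d^n\hh(x)+CnH.
\end{equation}

\begin{lemma}\label{disc}
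If $[K_f(x):K_f]=D$, then $\delta(K_f(x))\leqslant CD\hh(x)+CH\log(2D)$.
\end{lemma}
\begin{proof}
Take $D\leqslant d^n<dD$. Some $D$ entries $\omega_j$ of $\calB_n(x)$ form a basis of $K_f(x)/K_f$. The product formula and Hadamard's inequality, applied to $\det(\sigma_i\omega_j)^2$, give $\delta(K_f(x))\leqslant\delta(K_f)+2h(\omega_1:\dots:\omega_D)+\log D$.
\end{proof}

\begin{lemma}\label{Siegel}
Suppose $M\geqslant2$, $1\leqslant R\leqslant M$, and $L\supset K_f$ is a number field. Let $I\subset L[x,y]$ be an ideal of colength at most $M$. Suppose that each zero $\zeta$ of $I$ has height at most $MH$, and that $I$ is generated locally at $\zeta$ by polynomials of degree at most $M$ and height at most $MH$. Let $e_\zeta$ be the length at $\zeta$. Then for some $n$ with $d^n\leqslant M^C$ there is a nonzero
\[
G=\sum_{b\in\calB_n}\sum_{j<R}a_{b,j}\,b(x)y^j\in I\quad\text{with}\quad
h(a)\leqslant\frac1R\sum_\zeta e_\zeta\hh(x(\zeta))+H+\delta(L).
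\]
\end{lemma}
\begin{proof}
Membership in $I$ at $\zeta$ amounts to $e_\zeta$ linear conditions on the Taylor coefficients of order less than $M$. By Cramer's rule these conditions can be chosen of height at most $M^CH$. By \eqref{distortion}, \eqref{basis} and Cauchy's estimate, each becomes an equation for $a$ of height at most $d^n\hh(x(\zeta))+nM^CH$. The solution space is defined over $L$ and has dimension at least $d^nR-M$. By the Bombieri--Vaaler form of Siegel's lemma \cite[\S2.9]{BG}, it contains a nonzero vector with
\[
h(a)\leqslant\frac{d^n\sum e_\zeta\hh(x(\zeta))+nM^{C+1}H}{d^nR-M}+\delta(L).
\]
Take $d^n$ comparable to a sufficiently large fixed power of $M$.
\end{proof}

For $k\geqslant0$ let $Y_k\subset\PP^1\times\PP^1$ be the closure of
\[
\{(x,y):f^{k+1}(x)=f^{k+1}(y),\ f^k(x)\ne f^k(y)\}.
\]
It has bidegree $(\Delta,\Delta)$, where $\Delta=(d-1)d^k$, and it is geometrically irreducible because $f$ is full. Let $\lambda_v(x,y)$ be minus the logarithm of the chordal distance, and let $\lambda=\int_{\text{good}}\lambda_v$.

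\begin{lemma}\label{collision}
Suppose $\ell\geqslant2$. Outside a $\Gal_{K_f}$-stable set of at most $(\ell\Delta)^C$ points, every $(x,y)\in Y_k(\Qbar)$ satisfies
\[
\lambda(x,y)\leqslant\frac{\hc(f)}{\Delta}+C\,\frac{\Delta+\log\ell}{\ell}H+(\ell\Delta)^C\hh(x).
\]
\end{lemma}
\begin{proof}
An affine equation $\Psi$ of $Y_k$ is obtained by substituting $F^k(x,1)$ and $F^k(y,1)$ into $\det(F(X),F(X'))/\det(X,X')$. The polynomial $\Psi(x,x)$ has degree $2\Delta$, and its leading coefficient is a unit at good places. Its divisor is the pullback of the critical divisor by $f^k$, so the canonical heights of its roots add up to $\hc(f)$. Apply Lemma \ref{Siegel} to $I=((x-y)^\ell,\Psi)$ with $L=K_f$, $R=\Delta$ and $M=C\ell\Delta$. We get $G\in I$ with $h(a)\leqslant\ell\hc(f)/\Delta+CH$. Since $\deg_yG<\Delta$, it has at most $(\ell\Delta)^C$ zeros on $Y_k$. Exclude these and the points at infinity.

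Suppose $v$ is good and $\lambda_v(x,y)>0$. Then $x$ and $y$ are $v$-integral. The reduction of $\Psi$ is not a zero divisor modulo $(x-y)^\ell$, so the ideal generated by $(x-y)^\ell$ and $\Psi$ over the $v$-adic integers is saturated. Thus $|G(x,y)|_v\leqslant\|a\|_v|x-y|_v^\ell$. Using the trivial estimate at the other places, the product formula gives
\[
\ell\lambda(x,y)\leqslant h(a)+h(\calB_n(x))+\Delta h(y)+\log(d^n\Delta).
\]
Now use \eqref{basis} and $\hh(y)=\hh(x)$.
\end{proof}

The next proposition says that many simple prime divisors force irreducibility at most vertices. Its constants do not depend on $L$.

\begin{proposition}\label{criterion}
For every $\eps>0$ there is $\theta=\theta(d,r,\eps)>0$ with the following property. Suppose $L\supset K_f$ is a number field, $a\in L$ is not postcritical, $\hh(a)+H\leqslant\theta d^nH$, and
\begin{equation}\label{radical}
N_L(f^n(c)-a)\geqslant d^n(\hh(c)-\theta H)
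\end{equation}
for every wandering critical point $c$. Then $f(x)=\alpha$ is irreducible over $L(\alpha)$ for all but at most $\eps d^{n-1}$ points $\alpha\in f^{-(n-1)}(a)$. If $f$ is admissible, then ``is irreducible'' can be replaced by ``has Galois group $S_d$''.
\end{proposition}
\begin{proof}
Call a good prime of $L$ \defi{regular} for a wandering critical point $c$ if:
\begin{enumerate}
\item $a$ is integral and $f^n(c)-a$ has order exactly one;
\item distinct critical values have distinct reductions;
\item for $0\leqslant i<n$ and $c'$ critical, $f^i(c)\equiv c'$ implies $f^i(c)=c'$.
\end{enumerate}
The primes at which an element $z$ has order one have weight at least $2N_L(z)-h(z)$. So the good primes satisfying (1) and (2) have weight at least $d^n(\hh(c)-C\theta H)$. Fix $s\geqslant 1$. The primes violating (3) with $i\leqslant n-s$ have weight at most $Cd^{n-s}H$. If (1) holds and (3) fails with $i>n-s$, then $a\equiv f^{n-i}(c')$, and such primes have weight at most $Cs(\hh(a)+d^sH)$. Given $\eta>0$, we can therefore choose $s$, and then $\theta$, so that the regular primes have weight at least $d^n(\hh(c)-\eta H)$.

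Let $v$ lie over a regular prime. Let $e_c$ and $e$ be the local degrees of $f$ and $f^n$ at $c$. By (3) reduction does not change these degrees. By (1) the Weierstrass polynomial of $f^n(c+u)-a$ is then Eisenstein of degree $e$. So the residue disc of $c$ contains $e$ points of $f^{-n}(a)$, inertia permutes them transitively, and their differences have order at least $1/e$. Among them are $e(e_c-1)$ ordered pairs $x\ne y$ with $f(x)=f(y)$. Call a pair \defi{linked} if it arises in this way from some $c$ and $v$. Summing over $c$ and $v$ gives
\[
\sum_{(x,y)\text{ linked}}\lambda(x,y)\geqslant d^n(\hc(f)-C\eta H).
\]

On the other hand $\hh(x)\leqslant\theta H$. Apply Lemma \ref{collision} with $k=0$ and $\ell$ large in terms of $\eta$. If $\theta$ is small, every term is at most $\hc(f)/(d-1)+\eta H$, apart from $\ell^C$ terms which are at most $CH$. By \eqref{heights}, and since $d^n\geqslant1/\theta$, all but $C\eta d^n$ of the $(d-1)d^n$ pairs with $x\ne y$ and $f(x)=f(y)$ are linked once $\theta$ is small enough.

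The points of a linked pair are conjugate over $L(f(x))$, which proves the first claim. If $f$ is admissible, then by (2) the reduction of the fibre of $f$ containing $x,y$ has one double point and no other multiple point. Inertia then provides the transposition $(x\,y)$ of that fibre, which proves the second claim.
\end{proof}

\section{Vojta's inequality in an ultraproduct}

\begin{theorem}[{\cite[Theorem A]{OAI}; \cite[Conjecture 2.3]{Voj98}}]\label{Vojta}
Let $X$ be a smooth projective variety over a number field $k$, let $D$ be a normal crossings divisor, possibly empty, and let $A$ be ample. For $\eps>0$ and $r\geqslant1$ there is a proper closed subset of $X$ outside of which all points $P$ of degree at most $r$ satisfy
\[
h_{K_X+D}(P)\leqslant N^{(1)}(D,P)+\delta(k(P))+\eps h_A(P)+O(1).
\]
Here $N^{(1)}(D,P)$ is the weight of the primes of $k(P)$ at which $P$ meets $D$ on a fixed model.
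\end{theorem}

We will argue with sequences of counterexamples. Fix a nonprincipal ultrafilter on the natural numbers. Limits of such sequences, and the words ``almost all'', refer to it. Let $\Omega$ be the field of sequences of algebraic numbers of bounded degree, identified when they agree almost everywhere. It is algebraically closed. A sequence $L=(L_i)$ of number fields of bounded degree defines a subfield of $\Omega$.

Given a \defi{scale} $T_i\to\infty$, a star denotes the limit of a quantity divided by $T_i$. For instance $h^*(x)=\lim h(x_i)/T_i$. The elements with $h^*=0$ form an algebraically closed subfield $\Omega_0$. We write $\gcd(x,y)=\int\log^+\bigl(1/\max(|x|_v,|y|_v)\bigr)$.

Suppose $E\subset L$ is a finitely generated field whose elements have finite height, and $X$ is a smooth projective model of $E$ over its field of constants. The inclusion gives points $P_i\in X(L_i)$, and any proper closed subset is avoided by almost all of them. So $D\mapsto h^*_D$ is a linear function on $\operatorname{Pic}X$, nonnegative on effective divisors. If $\varphi\colon X\to\PP^1$ is a morphism whose reduced zero divisor $D$ has normal crossings, then Theorem \ref{Vojta} gives
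\begin{equation}\label{limitVojta}
h^*_{K_X}\leqslant\delta^*(L),\qquad h^*_{K_X+D}\leqslant N^*_L(\varphi)+\delta^*(L).
\end{equation}
We have used that $N_L(\varphi)+\delta(L)$ does not decrease when $L$ is enlarged.

\begin{lemma}\label{derivative}
Let $u_1,\dots,u_s$ be a transcendence basis of $E$, let $\partial=\partial/\partial u_1$, and let $U=2\sum h^*(u_i)$. For $\varphi\in E^\times$,
\[
h^*(\partial\varphi)\leqslant2h^*(\varphi)+\delta^*(L)+U,\qquad
N_L^*(\varphi)\geqslant h^*(\varphi)-{\gcd}^*(\varphi,\partial\varphi)-\delta^*(L)-U.
\]
\end{lemma}
\begin{proof}
We may assume $\partial\varphi\ne0$. Choose $X$ on which $u_i,\varphi,\partial\varphi$ are morphisms to $\PP^1$ and $D$ has normal crossings. Let $R$ and $R'$ be the ramification divisors of the maps $(u_1,u_2,\dots,u_s)$ and $(\varphi,u_2,\dots,u_s)$ to $(\PP^1)^s$. Then $h_R^*=h^*_{K_X}+U$ and $R'\geqslant(\varphi)_0-D\geqslant 0$. Comparing the two top forms gives
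\[
\operatorname{div}(\partial\varphi)=R'-R-2(\varphi)_\infty+2(u_1)_\infty.
\]
Hence $(\partial\varphi)_\infty\leqslant R+2(\varphi)_\infty$, and the common part of $(\varphi)_0$ and $(\partial\varphi)_0$ is at least $(\varphi)_0-D-R$. Apply \eqref{limitVojta}.
\end{proof}

\begin{lemma}\label{relative}
Suppose $\delta^*(L)=0$, and $x,y\in L$ have finite positive height.
\begin{enumerate}
\item If $g$ is a rational function over $\Omega_0\cap L$ whose zeros are simple and different from $\infty$, then $N_L^*(g(x))\geqslant(\deg g-2)h^*(x)$.
\item If $x,y$ are algebraically dependent over $\Omega_0$, then $\Omega_0(x,y)$ has genus at most one.
\item If they are independent, then $\sum_{(a,b)\in\Sigma}\gcd^*(x-a,y-b)\leqslant2h^*(x)+2h^*(y)$ for every finite $\Sigma\subset\Omega_0^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use Lemma \ref{derivative} with $u_1=x$ and $u_2,\dots,u_s\in\Omega_0$. We have $\gcd^*(g(x),g'(x))=0$, since $g$ and $g'$ have no common zero and their coefficients have height zero.

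Let $Y$ be a smooth projective model of $\Omega_0(x,y)$ over $\Omega_0$. It is defined over a finitely generated subfield $E_0$, and adjoining $E_0$ to $L$ preserves $\delta^*(L)=0$. Realize $Y$ as the generic fibre of a morphism $X\to B$ of smooth projective varieties, where $B$ is a model of $E_0$. Vertical divisors have height zero, because they are bounded by pullbacks from $B$. So $h^*$ descends to divisor classes on $Y$, and $h^*_{K_Y}\leqslant0$. On a curve of genus at least two a multiple of $K_Y$ minus $(x)_\infty$ is linearly equivalent to an effective divisor, which proves (2). For (3), let $Y$ be the blowup of $\PP^1\times\PP^1$ in $\Sigma$.
\end{proof}

\begin{lemma}\label{deep}
Take a sequence of maps $f$, points $a\ne\infty$ of bounded degree which are not postcritical, and levels $n$, with $(\hh(a)+H)/(d^nH)\to0$. Use the scale $d^nH$. If $L\supset K_f(a)$ and $\delta^*(L)=0$, then for every $\theta>0$ the hypotheses of Proposition \ref{criterion} hold for almost all terms.
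\end{lemma}
\begin{proof}
If $\hh(c)/H\to0$, then \eqref{radical} is trivial. Otherwise apply Lemma \ref{relative}(1) to $x=f^{n-s}(c)$ and $g=f^s-a$. It gives $N_L^*(f^n(c)-a)\geqslant(1-2d^{-s})h^*(f^n(c))$ for every fixed $s$.
\end{proof}

\section{Base points of moderate height}

A \defi{ray} is a sequence $\alpha_0=t,\alpha_1,\alpha_2,\dots$ with $f(\alpha_j)=\alpha_{j-1}$, where $t$ is neither periodic nor postcritical. Its points are distinct and different from $\infty$. Put
\[
K_j=K_f(\alpha_j),\qquad D_j=[K_j:K_0],\qquad w_j=D_j/d^j.
\]
We always assume $[K_0:\Q]\leqslant r$. The level $j$ is a \defi{drop} if $[K_j:K_{j-1}]<d$. Proposition \ref{criterion} and Lemma \ref{deep} have the following consequence for a sequence of rays and levels $n$:
\begin{equation}\label{nodrop}
\text{if }\ \frac{\hh(t)+H}{d^nH}\to0\ \text{ and }\ \lim w_{n-1}>0,\ \text{ then $n$ is almost never a drop.}
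\end{equation}
The difficulty is to keep $w_n$ away from zero.

\begin{proposition}\label{moderate}
Suppose a sequence of rays has $H\to\infty$ and $\hh(t)/H$ bounded. Then there is $j$ such that almost all of the rays have no drop after level $j$.
\end{proposition}

In this section the scale is $H$, and constants may depend on the sequence. We regard $f$ as a map over $\Omega$, and for each fixed $j$ we regard $\alpha_j$ as an element and $K_j$ as a subfield of $\Omega$. The integer $D_j$ is the same for almost all rays, so it makes sense to say that $j$ is a drop. Write $\delta_j=\delta^*(K_j)$.

By \eqref{heights} some critical point $c$ has $\hh^*(c)>0$. For a large fixed $m$ the cross-ratio $\chi$ of $f(c),f^2(c),f^3(c),f^m(c)$ then has positive height, so it is transcendental. Let $E\subset K_0$ be the field generated by $t$ and by the coefficients and critical points of $f$. Complete $\chi$ to a transcendence basis of $E$, and extend $\partial=\partial/\partial\chi$ to the algebraic closure of $E$. Lemma \ref{derivative} gives
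\begin{equation}\label{dalpha}
h^*(\partial\alpha_j)\leqslant\delta_j+C.
\end{equation}
Let $A_s=(f^s)'$, and let $B_s$ be the derivative of $f^s$ obtained by letting $\partial$ act on its coefficients. The plane rational map $\Phi(x,y)=(f(x),A_1(x)y+B_1(x))$ has iterates $(f^s(x),A_s(x)y+B_s(x))$. It sends $\pi_j=(\alpha_j,\partial\alpha_j)$ to $\pi_{j-1}$. When taking preimages of curves under $\Phi$ we discard vertical components.

\begin{lemma}\label{nocurve}
For every nonvertical irreducible plane curve $Y$ over $\Omega$ and every $s\geqslant m$, the curve $\Phi^{-s}(Y)$ has degree at least $d^{s-m}$.
\end{lemma}
\begin{proof}
Let $V_s(x)$ be the average of the $y$-coordinates of the points of $\Phi^{-s}(Y)$ over $x$. It is a rational function of degree at most $\deg\Phi^{-s}(Y)$, and $V_s\circ f=A_1V_{s+1}+B_1$. Let $p_s\leqslant\deg V_s$ be the number of poles, with multiplicity, of the vector field $V_s\,d/dx$ on $\PP^1$. Since $B_1$ is a regular section of $f^*T_{\PP^1}$, we have $p_{s+1}\geqslant dp_s$. It suffices to show $p_m>0$.

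If $p_m=0$, then $V_0,\dots,V_m$ are regular vector fields. Evaluating $V_0\circ f^i=A_iV_i+B_i$ at $c$ gives $V_0(f^i(c))=B_i(c)=\partial(f^i(c))$ for $1\leqslant i\leqslant m$. Regular vector fields preserve cross-ratios, so $\partial\chi=0$, a contradiction.
\end{proof}

We need a form of equidistribution which is uniform in $f$.

\begin{lemma}\label{close}
Suppose $z\in\Omega$ has finite height, and $\beta_v\geqslant0$ is a sequence of functions of $v$ with $\int^*\beta_v<\infty$. Then
\[
\liminf_{j\to\infty}\int^*\log^+\frac{e^{-\beta_v}}{|\alpha_j-z|_v}\geqslant\hh^*(z).
\]
\end{lemma}
\begin{proof}
Let $G_v(x)=\lim d^{-i}\log\|F^i(x,1)\|_v$. The Arakelov--Green function of $f$ is
\[
g_v(x,y)=-\log|x-y|_v+G_v(x)+G_v(y)+\kappa_v,\qquad\text{where }\textstyle\int\kappa_v=0;
\]
see \cite[Chapter 10]{BR}. Fix $n$, and put $\rho_v=e^{-\beta_v-(n+1)b_v}$. Let $\sigma_{x,v}$ be the uniform measure on the circle with centre $x$ and radius $\rho_v$; at a finite place this is the mass at the corresponding Berkovich point. Set $\langle x,y\rangle=\int^*\iint g_v\,d\sigma_{x,v}\,d\sigma_{y,v}$. The inner integral is the mutual energy of $\sigma_{x,v}-\nu_v$ and $\sigma_{y,v}-\nu_v$, where $\nu_v$ is the equilibrium measure. So the pairing is positive semidefinite on formal linear combinations of points \cite[Propositions 2.6 and 4.5]{FRL}.

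By \eqref{distortion}, $G_v$ varies by $O(d^{-n}b_v)$ on a disc of radius $\rho_v$. The average of $\log|\cdot-\cdot|_v$ over the two circles is $\log\max(|x-y|_v,\rho_v)$, up to a bounded error at infinite places. Thus for $x,y$ among $z$ and the $\alpha_j$ we have $\langle x,x\rangle=O(n)$, and by the product formula
\[
\langle x,y\rangle=\hh^*(x)+\hh^*(y)-\int^*\log^+\frac{\rho_v}{|x-y|_v}+O(d^{-n})\qquad(x\ne y).
\]
Let $\xi$ be the formal average of $J$ distinct points $\alpha_j$ with $j\geqslant J$. Then $\langle\xi,\xi\rangle\leqslant O(d^{-J}+d^{-n}+n/J)$. For large $J$ the Cauchy--Schwarz inequality gives $\langle\xi,z\rangle=O(\sqrt{nd^{-n}})$. So the average of the integrals in the statement over any such $J$ indices is at least $\hh^*(z)-O(\sqrt{nd^{-n}})$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{unbounded}
The sequence $\delta_j$ is unbounded.
\end{lemma}
\begin{proof}
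Otherwise \eqref{dalpha} gives $\gamma$ with $h^*(\partial\alpha_j)\leqslant\gamma$ for all $j$. The point $c$ is not periodic, so only finitely many of its iterated preimages are postcritical. Choose one, $c_0$, which is not. Let $Z=\bigcup_{i<k}f^{-i}(c_0)$, with $k$ so large that
\[
S=\sum_{z\in Z}\hh^*(z)=k\hh^*(c_0)>4\gamma.
\]
Fix $s$ such that $A_s$ vanishes on $Z$. The functions $A_s,B_s$ are regular on $Z$, since its points are wandering.

For a large integer $\ell$, apply Lemma \ref{Siegel} over $K_0(Z)$, with $R=\ell$ and $M=|Z|\ell^2$, to the ideal of polynomials vanishing to order $\ell$ at all points $(z,B_s(z))$, $z\in Z$. We obtain $G\ne0$ with $n=O(\log\ell)$ and $h^*(a)\leqslant(\ell+1)S/2+O(1)$. The implied constants do not depend on $\ell$.

Choose $\beta_v\geqslant 0$ with $\int^*\beta_v<\infty$ such that the discs $|x-z|_v\leqslant e^{-\beta_v}$ are disjoint, and $|A_s|_v,|B_s|_v\leqslant e^{\beta_v}$ on them. The function
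\[
q(x)=G\bigl(x,A_s(x)\partial\alpha_j+B_s(x)\bigr)
\]
vanishes to order $\ell$ on $Z$, and $q(\alpha_j)=G(\alpha_j,\partial\alpha_{j-s})$. Put $\rho_v=e^{-2\beta_v-(n+1)b_v}$. If $|\alpha_j-z|_v\leqslant\rho_v$ for some $z$, apply \eqref{distortion} and the Schwarz lemma on the disc of radius $\rho_ve^{\beta_v}$ about $z$. Otherwise estimate $G(\alpha_j,\partial\alpha_{j-s})$ trivially. In both cases
\begin{multline*}
\log|q(\alpha_j)|_v\leqslant\log\|a\|_v+\log\|\calB_n(\alpha_j)\|_v\\
+\ell\log^+|\partial\alpha_j|_v+\ell\log^+|\partial\alpha_{j-s}|_v-\ell\sum_{z\in Z}\log^+\frac{\rho_v}{|\alpha_j-z|_v},
\end{multline*}
up to a constant at infinite places which disappears after scaling. If $q(\alpha_j)\ne0$ for infinitely many $j$, then the product formula, \eqref{basis} and Lemma \ref{close} give
\[
\ell S\leqslant(\ell+1)S/2+2\ell\gamma+O(\log\ell).
\]
This is false for large $\ell$. Thus the Zariski closure of the points $\pi_j$ has dimension one.

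Its one-dimensional components are nonvertical, and $\Phi$ maps them to one another. So one of them, $Y$, satisfies $\Phi^p(Y)=Y$ for some $p\geqslant 1$. Since $x\circ\Phi^p=f^p\circ x$, the restriction of $\Phi^p$ to $Y$ has degree $d^p$. Hence $\Phi^{-p}(Y)=Y$, contradicting Lemma \ref{nocurve}.
\end{proof}

In particular $D_j\to\infty$. Next we show that drops, if they continue, must be frequent.

\begin{lemma}\label{frequent}
Suppose there are infinitely many drops. Then for all large $j$ there is a drop within distance $C\log\log D_j$ of $j$.
\end{lemma}
\begin{proof}
Take $\theta$ from Proposition \ref{criterion} with $\eps=1/2$. Fix an integer $e$ with $6\hc^*(f)/e<\theta/2$, and then $s$ with $d^{s-m}>e$. Suppose $j$ is large and none of $j-s+1,\dots,j$ is a drop.

We claim that no nonzero $G\in K_0[x,y]$ of degree at most $e$ vanishes at $\pi_j$. Such a $G$ would vanish at all conjugates of $\pi_j$ over $K_0$. These make up the full fibres of $\Phi^s$ over $D_{j-s}$ points with distinct $x$-coordinates. Consider the points of the plane, not lying over a critical value of $f^s$, on whose fibre $G$ vanishes. They form a constructible set, which varies with $G$ in a constructible family. So its projection to the $x$-line is infinite as soon as it has more points than a bound independent of $G$. For large $j$ it follows that $G$ vanishes on $\Phi^{-s}(Y)$ for a nonvertical curve $Y$. This contradicts Lemma \ref{nocurve} and proves the claim.

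Let $c'$ be a critical point with $\hh^*(c')>0$, and let $z=f^n(c')$. Lemma \ref{derivative} gives $h^*(1:z:\partial z)\leqslant3h^*(z)+C$. By Siegel's lemma for a single equation, some nonzero $G\in K_0[x,y]$ of degree at most $e$ vanishes at $(z,\partial z)$ and has $h^*(G)\leqslant6h^*(z)/e+C$. Apply the product formula to $G(\pi_j)\ne0$, using the mean value estimate at the places where $\pi_j$ is within distance $1$ of $(z,\partial z)$. Together with \eqref{dalpha} this gives
\[
{\gcd}^*(z-\alpha_j,\partial z-\partial\alpha_j)\leqslant h^*(G)+e\,h^*(\pi_j)\leqslant6h^*(z)/e+C(\delta_j+1).
\]
By Lemma \ref{derivative},
\[
N^*_{K_j}(z-\alpha_j)\geqslant d^n\bigl(\hh^*(c')-\theta/2\bigr)-C(\delta_j+1).
\]
For critical points with $\hh^*(c')=0$, condition \eqref{radical} is trivial. So Proposition \ref{criterion} applies to $L=K_j$ and $a=\alpha_j$ whenever $d^n\geqslant C(\delta_j+1)$.

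Suppose that for such an $n$ none of $j+1,\dots,j+n-1$ is a drop. Then all points of $f^{-(n-1)}(\alpha_j)$ are conjugate over $K_j$, and the proposition shows that $j+n$ is not a drop either. By induction there are no further drops, contrary to assumption. So there is a drop within distance $C\log(\delta_j+2)$ of $j$. Finally $\delta_j\leqslant C\log D_j$ by Lemma \ref{disc}, since $D_j\hh(\alpha_j)\leqslant\hh(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moderate}]
Suppose there are infinitely many drops. We show that $\delta_j$ is bounded, contradicting Lemma \ref{unbounded}.

Write $\delta(L)=\int\delta_v(L)$, where $\delta_v$ is minus the logarithm of the absolute value of the different. At a place above $p$ we have $\delta_v(L)\leqslant\log p$, apart from a wild term whose total is bounded in terms of $[L:\Q]$. So the bad places contribute at most $C$ to $\delta_j$, for every $j$. Let $\delta_j'$ be the contribution of the good places.

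Let $x=\alpha_{j+k}$, and let $\Sigma$ be the set of $K_{j-1}$-embeddings of $K_{j+k}$ which move $\alpha_j$. At every finite place
\begin{equation}\label{different}
\delta_v(K_j)-\delta_v(K_{j-1})\leqslant\sum_{\sigma\in\Sigma}\lambda_v(x,\sigma x).
\end{equation}
Indeed, let $\omega$ generate the integers of the completion of $K_{j+k}$ over $\Z_p$. The local different over a subfield is $\prod(\omega-\sigma\omega)$, taken over the nontrivial local embeddings fixing that subfield. By transitivity of differents, the left side of \eqref{different} is the sum of $-\log|\omega-\sigma\omega|_v$ over the local embeddings in $\Sigma$. Each term is at most $\lambda_v(x,\sigma x)$, because $x$ or $1/x$ lies in $\Z_p[\omega]$.

Each $(x,\sigma x)$ lies on $Y_k$, and $|\Sigma|\leqslant\Delta\,w_{j+k}/w_j$. Take $k=\lfloor\eta\log D_j\rfloor$ for a small constant $\eta>0$, and apply Lemma \ref{collision} with $\ell=2\Delta^2$. For large $j$ we have $\Delta(\ell\Delta)^C<D_j$. The point $x$ has degree at least $D_j$ over $K_f$, so $(x,\sigma x)$ is not in the exceptional set. Also $\hh^*(x)\leqslant C/D_j$. Thus $\lambda^*(x,\sigma x)\leqslant C/\Delta$, and
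\[
\delta'_j-\delta'_{j-1}\leqslant C\,w_{j+k}/w_j.
\]
Since $D_{j+k}\leqslant D_j^2$, Lemma \ref{frequent} gives at least $\log D_j/(C\log\log D_j)$ drops between $j$ and $j+k$. Each multiplies $w$ by at most $1-1/d$. Hence $\delta'_j-\delta'_{j-1}\leqslant C/(\log D_j)^2$ for large $j$. The increment is zero unless $D_j\geqslant2D_{j-1}$, so the increments have a finite sum. This is the desired contradiction.

Thus there is $j$ such that no fixed level after $j$ is a drop. Suppose that almost all of the individual rays nevertheless have a drop after $j$, and let $n$ be the first one. Then $n\to\infty$ and $w_{n-1}=w_j\geqslant d^{-j}$, contradicting \eqref{nodrop}.
\end{proof}

\section{Base points of large height}

\begin{lemma}\label{genus}
For a full map over an algebraically closed field of characteristic zero, the geometric genus of $Y_k$ tends to infinity with $k$.
\end{lemma}
\begin{proof}
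The monodromy group of the first projection $Y_4\to\PP^1$ surjects onto $(\Z/2\Z)^4$, by the signs on the four levels below the $d-1$ subtree roots. So this cover has at least five branch points. By Riemann--Hurwitz they have at least $5d^s-2(2d^s-2)>d^s$ unramified preimages under $f^s$. The pullback of the cover by $f^s$ is branched at all of these. It has fixed degree, and it is irreducible because $Y_{4+s}$ dominates it. So its genus tends to infinity.
\end{proof}

\begin{proposition}\label{large}
Suppose a sequence of rays has $\hh(t)/H\to\infty$ and $K_1\ne K_0$. Then almost all of the rays have finitely many drops.
\end{proposition}
\begin{proof}
Use the scale $\hh(t)$. Then $f$ is defined over $\Omega_0$. It is full, since fullness at a given level is a constructible condition. Choose $k$ such that $Y_k$ has genus at least two. Let $x=\alpha_{k+1}$, and let $y=\sigma x$, where $\sigma$ fixes $K_0$ and moves $\alpha_1$. Both have positive height, so $(x,y)$ is a generic point of $Y_k$ over $\Omega_0$. By Lemma \ref{relative}(2),
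\[
0<\delta^*(K_0(x,y))\leqslant2\delta^*(K_{k+1}).
\]
Now let $n_0=\lfloor(\hh(t)/H)^{1/2}\rfloor$, which tends to infinity. Lemma \ref{disc} gives
\[
\delta(K_{k+1})\leqslant\delta(K_{n_0})\leqslant Cw_{n_0}\hh(t)+Cn_0H,
\]
so $\lim w_{n_0}>0$. If almost all rays had a drop after $n_0$, the first such drop would contradict \eqref{nodrop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Suppose $(f,t)$ is not eventually stable. Since $t$ is not periodic, only finitely many of its iterated preimages are postcritical, and the multiplicities of the roots of $f^n(x)=t$ are bounded. So the number of Galois orbits on $f^{-n}(t)$ is unbounded. Choose at each level an orbit, lying over the previous one, with unboundedly many orbits over it. This produces a backward orbit $(\alpha_j)$ with $[K(\alpha_j):K]/d^j\to0$, a property unaffected by finite changes of the ground field.

Normalize $f$, and start the backward orbit at its first point which is not postcritical. Both steps change the degree of the ground field by a bounded factor. We obtain a ray with infinitely many drops. By Northcott's theorem it has a last point in $K_0$. Starting there, we may assume $K_1\ne K_0$. The original base point lies in the forward orbit of the new one.

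On the set of rays obtained in this way, $H+\hh(t)$ is bounded. Otherwise take a sequence on which it tends to infinity. Depending on whether $\lim\hh(t)/H$ is finite or infinite, it contradicts Proposition \ref{moderate} or Proposition \ref{large}. Northcott's theorem finishes the proof.
\end{proof}

\section{From eventual stability to open image}\label{S:open}

We use the following observation. Suppose that a subgroup of $\Aut\T_n(d)$ contains, for each vertex $\alpha$ of level $n-1$, a transposition of two children of $\alpha$, and that the stabilizer of $\alpha$ acts as $S_d$ on its children. Then the subgroup contains the kernel of $\Aut\T_n(d)\to\Aut\T_{n-1}(d)$.

It follows by induction that an admissible map is full. Indeed, if $c$ is a critical point of maximal canonical height, then $f^n(c)=f^i(c')$ with $c'$ critical and $i\leqslant n$ forces $i=n$ and $c'=c$. So the local monodromy of $f^n$ at $f^n(c)$ is a single transposition.

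For a full map the only fields between $\Qbar(f^n(x))$ and $\Qbar(x)$ are the $\Qbar(f^i(x))$. Hence, if a M\"obius transformation $\mu$ commutes with $f^p$, then
\begin{equation}\label{shift}
f\circ\mu=\mu'\circ f
\end{equation}
for another M\"obius transformation $\mu'$ commuting with $f^p$.

The next lemma is close to Pakovich's description of invariant curves \cite{Pak}, which also rests on a genus argument.

\begin{lemma}\label{dependent}
Suppose $f$ is a full map over $\Omega_0$ whose critical points are all wandering, except possibly for one totally ramified fixed point. Let $(x_i)$, $(y_i)$ be backward orbits in $\Omega\setminus\Omega_0$ such that each $\Omega_0(x_i,y_j)$ is a function field of one variable of genus at most one. If $h^*(x_0)\geqslant h^*(y_0)$ are finite, then $x_0=\mu(f^a(y_0))$ for some $a\geqslant0$ and some M\"obius transformation $\mu$ over $\Omega_0$ commuting with an iterate of $f$.
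\end{lemma}
\begin{proof}
Fix $j$. For large $i$ the covers given by $\Omega_0(x_i,y_j)/\Omega_0(x_i)$ have constant degree $e$, and each is the pullback of the previous one by $f$. Suppose $e>1$. Each cover then has between $2$ and $2e$ branch points. So there is a backward orbit of branch points which avoids the totally ramified fixed point, if there is one. If all its points were postcritical, it would lie in a postcritical cycle, which the hypothesis excludes. So one of them is not postcritical. Its $d^s$ preimages under $f^s$ are all branch points of a later cover, which is impossible for large $s$.

Thus every $y_j$ lies in some $\Omega_0(x_i)$, and conversely. By fullness there is $a\in\Z$ such that $x_{i+a}=\mu_i(y_i)$ for large $i$, with M\"obius transformations $\mu_i$. Then $\mu_i\circ f=f\circ\mu_{i+1}$. The $\mu_i$ permute the critical values of $f^3$, of which there are at least three, so they lie in a finite set. Since $\mu_{i+1}$ determines $\mu_i$, the sequence is periodic, and its terms commute with an iterate of $f$. Comparing heights gives $a\geqslant0$. Now apply $f^{i+a}$.
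\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
By Theorem \ref{stable} it suffices to treat eventually stable pairs. Normalize them and work over $K_0=K_f(t)$; a bound for the index over $K_0$ gives one over the original field. Fix $A$, and consider the pairs with $\hh(t)\leqslant A\hc(f)$. There is $n_1$ such that none of their rays has a drop after level $n_1$. This follows from Northcott's theorem on sequences with $H$ bounded, and from Proposition \ref{moderate} on sequences with $H\to\infty$.

We show that for all $n\geqslant n_2(d,r,A)$ the Galois group of level $n$ contains the kernel of $\Aut\T_n(d)\to\Aut\T_{n-1}(d)$. Otherwise take a sequence of counterexamples with $n\to\infty$, and use the scale $d^nH$. Let $L$ be the splitting field of level $n_1$. Then $f$ and $t$ are defined over $\Omega_0$, and $\delta^*(L)=0$. Let $c$ be a critical point of maximal canonical height, and let $x=f^n(c)$, so that $h^*(x)>0$.

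Fix $i\geqslant0$ and a critical point $c'$ with $(c',i)\ne(c,0)$, and put $y=f^{n-i}(c')$. We claim that the primes with $x\equiv y\equiv t$ have scaled weight zero. This is clear if $h^*(y)=0$. Otherwise put $x_s=f^{n-s}(c)$ and $y_s=f^{n-i-s}(c')$. If $x,y$ are algebraically independent over $\Omega_0$, then Lemma \ref{relative}(3) gives, for every $s$,
\[
{\gcd}^*(x-t,y-t)\leqslant\sum_{a,b\in f^{-s}(t)}{\gcd}^*(x_s-a,y_s-b)\leqslant4d^{-s}h^*(x),
\]
and the claim follows.

If $x,y$ are dependent, then $x=\mu(f^a(y))$ with $a\geqslant i$ and $\mu$ commuting with an iterate of $f$. For $c'=c$ this is obvious. For $c'\ne c$ it follows from Definition \ref{admissible}(3), Lemma \ref{relative}(2) and Lemma \ref{dependent}. Outside a set of scaled weight zero, the primes in question satisfy $t\equiv\mu(f^a(t))$. So it suffices to show that $t\ne\mu(f^a(t))$. If $a=0$, then $i=0$, so $\mu\ne1$ by Definition \ref{admissible}(2), and $\mu(t)\ne t$ by hypothesis. If $a>0$, equality would give $\hh(t)=0$. By \eqref{shift} it would also give $t=\mu_k(f^{ak}(t))$ for all $k$, with $\mu_k$ commuting with an iterate of $f$. Then $t$ would be periodic. This proves the claim.

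The primes with $f^{n-i}(c')\equiv t$ for some $c'$ and some $i_0\leqslant i<n$ have scaled weight $O(d^{-i_0})$. So the claim holds for all $0\leqslant i<n$ simultaneously.

Let $\beta$ be a vertex of level $n_1$. By Lemma \ref{deep}, the primes of $L$ at which $f^{n-n_1}(c)-\beta$ has order one have scaled weight $d^{-n_1}h^*(x)>0$. For almost all pairs we can therefore choose such a prime which is good, at which $\beta$ is integral and distinct critical points remain distinct, and at which $f^{n-i}(c')\equiv t$ with $0\leqslant i<n$ holds only for $(c',i)=(c,0)$. Modulo this prime $f^{n-1}(X)=t$ is separable, and the only multiple root of $f^n(X)=t$ is a double root at $c$. The two roots near $c$ lie over $\beta$ and come from an Eisenstein equation. So inertia acts on level $n$ as a transposition of two siblings over $\beta$.

All vertices of level $n-1$ over $\beta$ are conjugate. Hence there is such a transposition at each of them. By Lemma \ref{deep} and Proposition \ref{criterion} with $\eps<d^{-n_1}$, the stabilizer of one of them, and hence of each, acts as $S_d$ on its children. Since $\beta$ was arbitrary, the observation at the start of this section gives a contradiction.
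\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
A quadratic map without the first two obstructions is admissible. It remains to show that a M\"obius transformation commuting with $f^p$ commutes with $f$. By \eqref{shift} the group $\Gamma$ of such transformations permutes the two critical points. A nontrivial element cannot fix a wandering point, so $|\Gamma|\leqslant2$. The map $\mu\mapsto\mu'$ is an automorphism of $\Gamma$, since its $p$-th iterate is the identity. Hence $\mu'=\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Let $f=a_dx^d+\dots+a_0$ have coefficients bounded by $X$. We discard sets of density zero. A nonconstant rational function on the moduli space of polynomials takes each value $O(X^d)$ times, so we may assume $h_{M_d}(f)\gg\log X$. Then $f$ is not postcritically finite, is outside the finite exceptional list, and has $\hh(0)/\hc(f)$ bounded. By Hilbert's irreducibility theorem we may assume that $f$ is irreducible and that $f'$ has Galois group $S_{d-1}$. In particular $0$ is not periodic. For $d=2$ it also follows that $0$ is not postcritical and that $f$ is admissible.

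For $d\geqslant3$ we may assume that some prime $p>d$ divides $a_d$ but not $a_{d-1}$. Then exactly one critical point $c$ is not $p$-integral. It satisfies $|f(c)|_p=|c|_p^{d-1}$ and escapes to infinity, while the other finite critical orbits are integral. Applying the Galois group of $f'$, we see that all finite critical points are wandering, that no iterate identifies two of them, and that $0$ is not postcritical. A polynomial with $d-1$ distinct finite critical values has monodromy $S_d$, so $f$ is admissible.

A M\"obius transformation fixing $0$ and commuting with an iterate of $f$ has the form $x\mapsto\zeta x$. If $a_{d-1}\ne0$, comparing the two leading coefficients gives $\zeta=1$. So the proof of Theorem \ref{open} applies. Since $(f,0)$ has no automorphisms, the normalizing conjugation is defined over $K_0$. Thus the image of $\phi_{f,0}$ contains the stabilizer of a level $n_2$ depending only on $d$. By \cite{Odo} and Hilbert's irreducibility theorem, the Galois group of $f^{n_2}$ is $\Aut\T_{n_2}(d)$ for a set of density one.
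\end{proof}

\begin{thebibliography}{JKL+19}
\bibitem[Bak06]{Bak} M. Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. 13 (2006).
\bibitem[BR10]{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Amer. Math. Soc., 2010.
\bibitem[BG06]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.
\bibitem[BT19]{BT} A. Bridy and T. J. Tucker, \emph{Finite index theorems for iterated Galois groups of cubic polynomials}, Math. Ann. 373 (2019).
\bibitem[DK20]{DK} P. Dittmann and B. Kadets, \emph{Odoni's conjecture on arboreal Galois representations is false}, arXiv, 2020.
\bibitem[FRL06]{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006).
\bibitem[GNT13]{GNT} C. Gratton, K. Nguyen and T. J. Tucker, \emph{ABC implies primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. 45 (2013).
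\bibitem[Hin16]{Hin} W. Hindes, \emph{The Vojta conjecture implies Galois rigidity in dynamical families}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem[Hua20]{Hua} K. Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, Monatsh. Math. 191 (2020).
\bibitem[Ih02]{Ih} S. Ih, \emph{Height uniformity for algebraic points on curves}, Compositio Math. 134 (2002).
\bibitem[Ing18]{Ing} P. Ingram, \emph{The critical height is a moduli height}, Duke Math. J. 167 (2018).
\bibitem[Jon13]{Jon} R. Jones, \emph{Galois representations from pre-image trees: an arboreal survey}, Publ. Math. Besan\c con (2013).
\bibitem[JL17]{JL} R. Jones and A. Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory 13 (2017).
\bibitem[JKL+19]{JKL} J. Juul, H. Krieger, N. Looper, M. Manes, B. Thompson and L. Walton, \emph{Arboreal representations for rational maps with few critical points}, Research Directions in Number Theory, Springer, 2019.
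\bibitem[Odo85]{Odo} R. W. K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. 51 (1985).
\bibitem[OAI26]{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026, github.com/openai/math.
\bibitem[Pak23]{Pak} F. Pakovich, \emph{Invariant curves for endomorphisms of $\PP^1\times\PP^1$}, Math. Ann. 385 (2023).
\bibitem[Sil05]{Sil05} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).
\bibitem[Sil11]{Sil11} J. H. Silverman, \emph{Height estimates for equidimensional dominant rational maps}, J. Ramanujan Math. Soc. 26 (2011).
\bibitem[Sto92]{Sto} M. Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. 59 (1992).
\bibitem[TZ26]{TZ} T. J. Tucker and Z. Zhu, \emph{A counterexample to the eventual stability conjecture}, arXiv:2610.28688.
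\bibitem[Voj91]{Voj91} P. Vojta, \emph{On algebraic points on curves}, Compositio Math. 78 (1991).
\bibitem[Voj98]{Voj98} P. Vojta, \emph{A more general abc conjecture}, Int. Math. Res. Not. (1998), no. 21.
\end{thebibliography}

\end{document}
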